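\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\bf 1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\renewcommand{\d}{{\rm d}}
\renewcommand{\Re}{{\rm Re}}
\renewcommand{\Im}{{\rm Im}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Low moments in the Chebotarev density theorem: \\ abelian extensions}
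\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The error term in the Chebotarev density theorem is expected to be Gaussian, but lower bounds on its even moments do not determine its typical size. We bound from below the moments of order less than $2$, for $x$ beyond any fixed power of the conductor $q$ and in the limit $x\to\infty$. We assume neither linear independence of zeros nor positivity of the class function. Under GRH we obtain the Gaussian order of magnitude, up to a factor $q^\eps$, for almost all subfields of suitable elementary abelian fields. It follows that the upper bounds of Murty--Murty--Saradha and Bella\"iche are essentially attained in this range. Unconditionally, for every large modulus $q$, we find $q^{1/3-\eps}$ progressions whose error term is within a factor $q^{\eps}$ of the conjectured size or larger. The main tool is an iteration of Chebyshev's identity on small sets of residue classes.
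\end{abstract}

\maketitle

\section{Introduction}

Let $L/\Q$ be a Galois extension of group $G$, and let $t\colon G\to\C$ be a class function of mean zero. Chebotarev's theorem says that the sum
$$ \pi(x;t):=\sum_{p\leq x}t(\varphi_p) $$
over Frobenius elements is $o(\pi(x))$, and one would like to know its true size. Put
$$ \widehat t(\chi):=\frac1{|G|}\sum_{g\in G}t(g)\overline{\chi(g)},\qquad \lambda_{1,k}(t):=\sum_{\chi\in\Irr(G)}\chi(1)|\widehat t(\chi)|^k. $$
With $M_L$ the product of the ramified primes, GRH and Artin's conjecture give Bella\"iche's bound~\cite{Be}
\begin{equation}\label{eq:Be}
\pi(x;t)\ll\lambda_{1,1}(t)\,x^{\frac12}\log(xM_L|G|).
\end{equation}
If $D$ is a union of conjugacy classes and $t_D:=\one_D-|D|/|G|$, then $\lambda_{1,1}(t_D)\leq|D|^{1/2}$, and one recovers the estimate of Murty, Murty and Saradha~\cite{MMS}.

Much more is known if the ordinates of the zeros are also assumed to be linearly independent over $\Q$ (hypothesis LI). Hooley~\cite{Ho} showed that the limiting distribution of the error term for primes in a progression then becomes Gaussian as the modulus grows. This was developed by Rubinstein and Sarnak~\cite{RS}, and extended to Galois extensions by Fiorilli and Jouve~\cite{FJ}. Statements for a given range of $x$ require effective forms of LI, as in~\cite{BHU}.

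De la Bret\`eche, Fiorilli and Jouve~\cite{BFJ}, building on~\cite{BF}, proved without LI that the even moments of a weighted error term are at least Gaussian. They need the Fourier coefficients of $t$ to be non-negative, and for the class of $1$ modulo $q$ they need $\log x$ to be at least a power of $q$. For the variance alone, sharp lower bounds are known when $q>x^{1/2}$ (see~\cite{FG,HS}), and for smaller $q$ one can argue through pair correlation as in~\cite{Go}.

Such bounds leave open how large the error term is for a \emph{typical} class, since the variance and all higher moments could come from a single class. The typical size is measured by the moments of order $\kappa<2$. When $x$ is a large power of the conductor, or when $x\to\infty$, we know of no earlier bound on these moments which improves by a power of $|G|$ on what the variance gives, unless a form of LI is assumed. The purpose of this paper is to prove such bounds for abelian extensions.

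We first fix notation. Let $L\subset\Q(\zeta_q)$. We view a function $t$ on $\Gal(L/\Q)$ as a function on $(\Z/q\Z)^\times$, and set $t(n)=0$ when $(n,q)>1$. Fix a smooth even function $\eta\neq0$, supported in $[-1,1]$, whose Fourier transform is non-negative. All constants may depend on $\eta$. As in~\cite{BFJ}, we work with
$$ \psi_\eta(x;t):=\sum_{n\geq1}t(n)\frac{\Lambda(n)}{n^{1/2}}\,\eta\big(\log(n/x)\big). $$
We denote by $t_a(g):=t(a^{-1}g)$ the translates of $t$, and define
$$ M_\kappa(x;t):=\frac1{\phi(q)}\sum_{a\in(\Z/q\Z)^\times}|\psi_\eta(x;t_a)|^\kappa. $$
If $L$ has degree $N$, the choice $t=\one_e-1/N$ gives the moments over Frobenius classes,
$$ M_\kappa(x;L):=\frac1N\sum_{\sigma\in\Gal(L/\Q)}\Big|\psi_\eta\Big(x;\one_\sigma-\frac1N\Big)\Big|^\kappa. $$
The Gaussian prediction is that $M_\kappa(x;L)=N^{-\kappa/2}q^{o(1)}$. For $\kappa\leq2$ the upper bound follows from GRH. On the other hand, a sharp lower bound on $M_2$ only yields $M_\kappa(x;L)\geq N^{-1}q^{o(1)}$.

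Our first result confirms the predicted exponent in a family of fields.

\begin{theorem}\label{th:sharp}
Fix $0<c<\frac13$, $0<\eps<\frac c2$ and $A\geq3$. There exists $\delta>0$ such that the following holds for all large $q$. Let $K\subset\Q(\zeta_q)$ have Galois group $(\Z/\ell\Z)^r$, where $\ell\leq q^\delta$ is prime and $\ell^r\geq q^{2/3+c}$. Assume GRH for $K$. Let $N$ be a power of $\ell$ with $q^\eps\leq N\leq q^{c/2}$.
\begin{enumerate}
\item For every $X\in[q,q^A]$ there exists $x\in[X,Xq^4]$ such that, for all but a proportion $q^{-\delta}$ of the subfields $L\subset K$ of degree $N$, we have
$$ \#\Big\{\sigma\in\Gal(L/\Q):\Big|\psi_\eta\Big(x;\one_\sigma-\frac1N\Big)\Big|\geq N^{-\frac12}q^{-\eps}\Big\}\geq Nq^{-\eps}. $$
In particular $N^{-\kappa/2}q^{-3\eps}\leq M_\kappa(x;L)\ll N^{-\kappa/2}(\log q)^\kappa$ for $0<\kappa\leq2$.
\item For all but a proportion $q^{-\delta}$ of the subfields $L\subset K$ of degree $N$, and for $0<\kappa\leq2$,
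$$ N^{-\frac\kappa2}q^{-3\eps}\leq\lim_{U\to\infty}\frac1U\int_0^UM_\kappa(\e^u;L)\,\d u\ll N^{-\frac\kappa2}(\log q)^\kappa. $$
\end{enumerate}
\end{theorem}

Such fields $K$ exist (Proposition~\ref{prop:exist}). We will deduce that the factor $|D|^{1/2}$ in the bound of Murty, Murty and Saradha is needed, even when $x$ exceeds any given power of the conductor (Proposition~\ref{prop:optimal}).

Theorem~\ref{th:sharp} rests on a result valid for all moduli and general class functions: the variance cannot be carried by fewer than $q^{1/3-\eps}$ classes. Let $\cX(t,\eps)$ be the set of $x\geq1$ such that
\begin{equation}\label{eq:defX}
\frac1{\phi(q)}\sum_{a\notin\cA}|\psi_\eta(x;t_a)|^2\geq q^{-6\eps}\lambda_{1,2}(t)\quad\text{for all }\cA\subset(\Z/q\Z)^\times\text{ with }|\cA|\leq q^{\frac13-\eps}.
\end{equation}

\begin{theorem}\label{th:main}
Fix $0<\eps\leq\frac1{10}$ and $A\geq3$. There exists $\delta>0$ such that the following holds for all large $q$ and all non-zero $t\colon(\Z/q\Z)^\times\to\C$ of mean zero.
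\begin{enumerate}
\item If $\lambda_{1,4}(t)\leq q^{\delta-1}\lambda_{1,2}(t)^2$, then unconditionally $\cX(t,\eps)$ meets $[q^A,q^{10A/\eps}]$.
\item Assume GRH for the characters $\chi$ with $\widehat t(\chi)\neq0$. Then, with no further condition on $t$, the set $\cX(t,\eps)$ meets $[X,Xq^4]$ for every $X\in[q,q^A]$, and its lower logarithmic density is at least $q^{-3\eps}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:moments}
For each $x\in\cX(t,\eps)$, and in particular for the values of $x$ given by Theorem~\ref{th:main}, at least $q^{1/3-\eps}$ classes $a$ satisfy $|\psi_\eta(x;t_a)|\geq q^{-3\eps}\lambda_{1,2}(t)^{1/2}$. Moreover,
$$ M_\kappa(x;t)\geq\big(q^{-6\eps}\lambda_{1,2}(t)\big)^{\frac\kappa2}\Big(\frac{q^{1/3-\eps}}{\phi(q)}\Big)^{1-\frac\kappa2}\qquad(0<\kappa\leq2). $$
\end{corollary}

\begin{remark}
The ratio $\lambda_{1,4}(t)/\lambda_{1,2}(t)^2$ also governs the error term in~\cite{BFJ}. Here it only serves to discard the characters that have zeros far from the critical line.
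\end{remark}

\begin{remark}
These results fall short of the Gaussian law itself. They lose a factor $q^\eps$, and they concern many classes rather than a prescribed one. For the full cyclotomic field, the exponent $\frac13$ in~\eqref{eq:defX} should conjecturally be $1$. We reach the conjectured exponent only for the fields of Theorem~\ref{th:sharp}.
\end{remark}

We end this section by describing the proof. Chebyshev's identity $\Lambda*1=\log$ expresses the error term at $(x,a)$ in terms of its values at the points $(x/n,an^{-1})$, with weights $n^{-1/2}$. Suppose that at each $x$ the error term is concentrated on $S$ classes. The terms with $n$ much larger than $S^2$ are then negligible. We substitute the identity into itself until the product of the integers $n$ first exceeds $S^2$. This product is at most about $S^4$, and when $S<q^{1/3}$ such integers are too evenly spread modulo $q$ to carry one small set onto another. The error term must therefore decay as $x$ grows, which the zeros forbid. Theorem~\ref{th:sharp} follows because a function spread over many points becomes flat in a random small quotient.

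In~\S\ref{sec:examples} we state applications to explicit families, which are proved in~\S\ref{sec:proofsexamples}. Sections~\ref{sec:congr} and~\ref{sec:zeros} contain the required estimates on congruences and on sums over zeros. The main results are proved in~\S\ref{sec:proofs}.

\section{Explicit families of extensions and class functions}\label{sec:examples}

In this section $A\geq3$ and $0<\eps\leq\frac1{10}$ are fixed.

\subsection{Cyclotomic extensions}
Put $E(y;q,a):=\psi(y;q,a)-\psi(y,\chi_0)/\phi(q)$, where $\chi_0$ is the principal character. Its conjectured size is $(y/q)^{1/2}y^{o(1)}$. The following statement is unconditional.

\begin{proposition}\label{prop:AP}
For every large $q$ there exists $x\in[q^A,q^{10A/\eps}]$ such that at least $q^{1/3-\eps}$ reduced classes $a$ satisfy
$$ \max_{x/\e\leq y\leq\e x}|E(y;q,a)|\geq x^{\frac12}q^{-\frac12-4\eps}. $$
Moreover, there exist $D\subset(\Z/q\Z)^\times$ and $y\in[x/\e,\e x]$ with $|\pi(y;t_D)|\geq y^{1/2}q^{1/6-4\eps}$.
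\end{proposition}

Thus for no large cyclotomic field can $\lambda_{1,1}(t)$ be replaced by $\max|t|$ in~\eqref{eq:Be}, even under the restriction $x\geq q^A$.

\subsection{Additive characters}
The Fourier coefficients in the next example are Gauss sums, so no positivity is available. The result is again unconditional.

\begin{proposition}\label{prop:additive}
For every large prime $q$ there exists $y\in[q^A/\e,\e q^{10A/\eps}]$ such that
$$ \sum_{b=1}^{q-1}\Big|\sum_{\substack{n\leq y\\ q\nmid n}}\Lambda(n)\Big(\e^{2\pi ibn/q}+\frac1{q-1}\Big)\Big|\geq y^{\frac12}q^{\frac23-4\eps}. $$
\end{proposition}

The variance gives the exponent $\frac12$ in place of $\frac23$, and the conjectured exponent is $1$.

\subsection{Elementary abelian extensions}

\begin{proposition}\label{prop:exist}
There is a sequence of fields $K$, of conductor $q\to\infty$ and Galois group $(\Z/\ell\Z)^r$, such that $\ell$ is prime, $\ell=q^{o(1)}$ and $\ell^r\geq q^{2/3+1/1000}$.
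\end{proposition}

\begin{proposition}\label{prop:optimal}
Assume GRH. For infinitely many $q$ there exist a field $L\subset\Q(\zeta_q)$ of degree $N\geq q^{1/4000}$, a set $D\subset\Gal(L/\Q)$ and $y\in[q^A,q^{A+5}]$ such that
$$ |\pi(y;t_D)|\geq y^{\frac12}N^{\frac12-\eps}. $$
\end{proposition}

In this situation~\eqref{eq:Be} gives $\pi(y;t_D)\ll_Ay^{1/2}N^{1/2}\log N$.

\section{Congruences on small sets}\label{sec:congr}

From now on $G:=(\Z/q\Z)^\times$. For a function $f$ on a finite set we put $\|f\|:=(\sum_a|f(a)|^2)^{1/2}$ and
$$ \|f\|_{[S]}:=\min_{|\cA|\leq S}\Big(\sum_{a\notin\cA}|f(a)|^2\Big)^{\frac12}. $$
For $f\colon G\to\C$ we set $\tau_nf(a):=f(an^{-1})$ if $(n,q)=1$, and $\tau_nf:=0$ otherwise.

Given $a,a'\in G$, the solutions $(n,n')\in\Z^2$ of $an\equiv a'n'\bmod q$ form a lattice of covolume $q$. Let $H=H_q(a,a')\leq q$ be the least sup norm of its non-zero vectors. Using a reduced basis, one sees that a rectangle with sides $O(N)$ contains
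\begin{equation}\label{eq:lattice}
\frac{\text{area}}q+O\Big(\frac NH+1\Big)
\end{equation}
lattice points. In particular, the number of non-zero lattice points in $[-N,N]^2$ is
\begin{equation}\label{eq:lattice2}
\ll N^2/q+N/H.
\end{equation}

The next lemma is a version, with weights and for any modulus, of a bound of Banks and Shparlinski~\cite{BS}. The squaring argument comes from work of Heath-Brown~\cite{HB}.

\begin{lemma}\label{lem:gcd}
Let $h\colon G\to\R_{\geq0}$ be supported on at most $q^{1/3}$ points. For every $\delta>0$,
$$ \Sigma:=\sum_{a,a'\in G}\frac{h(a)h(a')}{H_q(a,a')}\ll_\delta q^\delta\|h\|^2. $$
\end{lemma}

\begin{proof}
We may assume that $\|h\|=1$, so that $(\sum_ah(a))^2\leq q^{1/3}$. For $d\mid q$ define
\begin{align*}
J_d(N)&:=\sum_{a,a'}h(a)h(a')\,\#\big\{0<|n|,|n'|\leq N:(nn',q/d)=1,\ an\equiv a'n'\bmod q/d\big\}\\
&=\frac1{\phi(q/d)}\sum_{\chi\bmod q/d}\Big|\sum_ah(a)\chi(a)\Big|^2\Big|\sum_{0<|n|\leq N}\chi(n)\Big|^2.
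\end{align*}
Each class modulo $q/d$ contains at most $d$ elements of $G$. Hence the mean of $|\sum_ah(a)\chi(a)|^2$ over $\chi$ is at most $d$. For $N\leq2q^{1/3}$, the Cauchy--Schwarz inequality and the divisor bound then give $J_d(N)^2\ll q^\delta dJ_d(N^2)$. On the other hand, \eqref{eq:lattice2} for the modulus $q/d$ and the inequality $H_q\leq dH_{q/d}$ give
$$ J_d(N^2)\ll dN^4q^{-\frac23}+dN^2\Sigma\ll dN^2(1+\Sigma). $$
Therefore $J_d(N)\ll q^\delta dN(1+\Sigma)^{1/2}$.

The pairs with $H_q(a,a')>q^{1/3}$ contribute at most $1$ to $\Sigma$. For any other pair, the two coordinates of a shortest vector are non-zero and have the same greatest common divisor $d$ with $q$. This vector is thus $(dn,dn')$, where $(n,n')$ is counted by $J_d(N)$ for the power $N$ of two such that $N/2<\max(|n|,|n'|)\leq N$. Summing over $d\mid q$ and over powers of two $N\leq2q^{1/3}$, we obtain
$$ \Sigma\leq1+\sum_{d,N}\frac{2J_d(N)}{dN}\ll q^{2\delta}(1+\Sigma)^{\frac12}. $$
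Hence $\Sigma\ll q^{4\delta}$, and $\delta$ is arbitrary.
\end{proof}

\begin{lemma}\label{lem:op}
Let $1\leq S\leq q^{1/3}$, let $\cA\subset G$ with $|\cA|\leq S$, let $f\colon G\to\C$, and fix $\delta>0$.
\begin{enumerate}
\item If $1\leq N\leq4q/S$, then $\|\one_\cA\sum_{n\leq N}\tau_nf\|\ll q^\delta N^{1/2}\|f\|$.
\item Let $N\geq S$, and let $g\colon\R\to\R$ be supported in $[1,N]$ with total variation at most $1$. If $f$ has mean zero, then
$$ \Big\|\one_\cA\sum_ng(n)\tau_nf\Big\|\ll S\|f\|+q^\delta N^{\frac12}\|f\|_{[S]}. $$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We bound the adjoint operator. If $h$ is supported on $\cA$, then by~\eqref{eq:lattice2} and Lemma~\ref{lem:gcd},
$$ \sum_{b\in G}\Big|\sum_{\substack{n\leq N\\(n,q)=1}}h(bn)\Big|^2\ll\sum_{a,a'}|h(a)h(a')|\Big(\frac{N^2}q+\frac N{H_q(a,a')}\Big)\ll\Big(\frac{N^2S}q+q^\delta N\Big)\|h\|^2. $$

(2) Put $I:=\int g$ and $W(y):=\sum_{n\equiv y\bmod q}g(n)-I/q$, so that $W(y)\ll1$. Since $f$ has mean zero,
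$$ \sum_ng(n)\tau_nf(a)=\sum_{b\in G}W(ab^{-1})f(b). $$
Write $f=f_1+f_2$, where $f_1$ is the restriction of $f$ to a set of at most $S$ points and $\|f_2\|=\|f\|_{[S]}$. The contribution of $f_1$ has norm $\ll S\|f\|$ on $\cA$.

For $f_2$ we again pass to the adjoint. The function $g$ is a superposition of indicator functions of subintervals of $[1,N]$, with total weight $O(1)$. Hence $\sum_ng(n)=I+O(1)$, and~\eqref{eq:lattice} gives
$$ \sum_{y\bmod q}W(ay)W(a'y)=\sum_{a'n\equiv an'\bmod q}g(n)g(n')-\frac{I^2}q+O\Big(\frac Nq\Big)\ll\frac N{H_q(a,a')}+1. $$
By Lemma~\ref{lem:gcd}, for $h$ supported on $\cA$ we have
$$ \sum_{y\bmod q}\Big|\sum_ah(a)W(ay)\Big|^2\ll(q^\delta N+S)\|h\|^2. $$
Restricting to $y=b^{-1}$ with $b\in G$ completes the proof.
\end{proof}

\section{Sums over zeros of Dirichlet $L$-functions}\label{sec:zeros}

In this section $\chi$ is a non-principal character modulo $q$, of conductor $q_\chi$. Put
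$$ \mathcal L_\eta(s):=\int_\R\eta(u)\e^{su}\,\d u,\qquad Z_\chi(v):=\sum_\rho\mathcal L_\eta(\rho-\tfrac12)\,\e^{(\rho-\frac12)v}, $$
where $\rho$ runs over the zeros of $L(s,\chi)$ with $0<\Re\,\rho<1$, counted with multiplicity. The function $\mathcal L_\eta$ decays faster than any power in vertical strips, so $\sum_\rho|\mathcal L_\eta(\rho-\frac12)|\ll\log q$. The explicit formula~\cite[Theorem 5.11]{IK} gives
\begin{equation}\label{eq:explicit}
\psi_\eta(\e^v;\chi)=-Z_\chi(v)+O(\e^{-\frac v2}\log q)\quad(v\geq2),\qquad Z_\chi(0)=\eta(0)\log q_\chi+O(1).
\end{equation}
For fixed $j\geq0$ and all $v\geq0$ we have
\begin{equation}\label{eq:deriv}
\frac{\d^j}{\d v^j}\psi_\eta(\e^v;\chi)\ll_j\begin{cases}\e^{v/2}&\text{unconditionally},\\ \log q&\text{under GRH}.\end{cases}
\end{equation}
The first bound is trivial, and the second follows from the explicit formula for $\eta^{(j)}$.

Since $\eta(0)>0$, there is a constant $c_\eta>0$ such that
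\begin{equation}\label{eq:Z0}
|Z_\chi(0)|\geq c_\eta
\end{equation}
for all but $O(1)$ characters modulo $q$. After decreasing $c_\eta$, this also holds for every $\chi$ that satisfies GRH. Indeed, the terms of $Z_\chi(0)$ are then non-negative, and only finitely many primitive characters remain to be considered. For each of them some term is positive, because $\mathcal L_\eta$ has $O(T)$ zeros in $|s|\leq T$, whereas $L(s,\chi)$ has $\gg T\log\log T$ distinct zeros up to height $T$ by Littlewood's bound on multiplicities. The same argument with $\eta*\eta$ in place of $\eta$ shows that, under GRH,
\begin{equation}\label{eq:meansq}
\lim_{U\to\infty}\frac1U\int_0^U|\psi_\eta(\e^v;\chi)|^2\,\d v\geq\sum_\rho\mathcal L_\eta(\rho-\tfrac12)^2\gg1.
\end{equation}

Fix a smooth function $V$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Suppose that $g$ is smooth, supported in $[N,10N]$, and satisfies $g^{(j)}\ll_j(P/N)^j$. Since $\chi$ has period $q$ and mean zero, Poisson summation gives
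\begin{equation}\label{eq:poisson}
\sum_n\chi(n)g(n)\ll_jN(qP/N)^j\qquad(j\geq2).
\end{equation}
By a dyadic decomposition it follows that, for fixed $\delta,C>0$,
\begin{equation}\label{eq:trunc}
\sum_m\frac{\chi(m)}{m^s}V\Big(\frac mY\Big)=L(s,\chi)+O(q^{-C})\qquad\big(Y\geq q^{1+\delta},\ 0<\Re\,s<1,\ |\Im\,s|\leq q^{\frac\delta2}\big).
\end{equation}

We use Chebyshev's identity in the following form.

\begin{lemma}\label{lem:cheb}
Fix $B\geq2$ and $0<\delta\leq\frac1{10}$, and put $Y:=q^{1+\delta}$. For $2\log q\leq v\leq B\log q$,
$$ \sum_m\frac{\chi(m)}{m^{1/2}}V\Big(\frac mY\Big)\psi_\eta\Big(\frac{\e^v}m;\chi\Big)\ll q^{-4}. $$
If $L(s,\chi)$ satisfies GRH, this holds for all $v\geq2\log q$.
\end{lemma}

\begin{proof}
Without the factor $V(m/Y)$, the sum equals $\sum_n\chi(n)(\log n)n^{-1/2}\eta(\log n-v)$. This is $\ll q^{-4}$ by~\eqref{eq:poisson}. The difference between the two sums is
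$$ \sum_{k\leq\e^{v+1}}\frac{\Lambda(k)\chi(k)}{k^{1/2}}\sum_m\frac{\chi(m)}{m^{1/2}}\Big(1-V\Big(\frac mY\Big)\Big)\eta\big(\log(km)-v\big). $$
By~\eqref{eq:poisson} each inner sum is $\ll q^{-B-4}$. This proves the first assertion.

Under GRH it remains to treat $v\geq20\log q$. By~\eqref{eq:explicit}, the sum equals
$$ -\sum_\rho\mathcal L_\eta(\rho-\tfrac12)\e^{(\rho-\frac12)v}\sum_m\frac{\chi(m)}{m^\rho}V\Big(\frac mY\Big)+O(Y\e^{-\frac v2}\log q). $$
For $|\Im\,\rho|\leq q^{\delta/2}$ the inner sum is $\ll q^{-5}$ by~\eqref{eq:trunc}. The other zeros contribute $\ll q^{-4}$ by the decay of $\mathcal L_\eta$.
\end{proof}

Next we show that $\psi_\eta(x;\chi)$ cannot stay small on a range $[X,Xq^2]$. We use the classical zero-detecting polynomial (see~\cite[Chapter 12]{Mo}). That this polynomial takes the value $1$ at the zeros was used to prove lower bounds by Radziwi\l\l~\cite{Ra}.

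\begin{lemma}\label{lem:lower}
Fix $B\geq1$ and $0<\eps<\frac12$. There exists $\vartheta\in(0,\frac1{10})$ such that the following holds for large $q$. Suppose that $\chi$ satisfies~\eqref{eq:Z0}, and that $L(s,\chi)\neq0$ for $\Re\,s>\frac12+\vartheta$, $|\Im\,s|\leq q^{\vartheta/2}$. Then for $\log q\leq U\leq B\log q$,
$$ \int_U^{U+2\log q}|\psi_\eta(\e^v;\chi)|^2\,\d v\geq q^{-\eps}. $$
\end{lemma}

\begin{proof}
Put $X:=\e^{U+1}$, $Y:=q^{1+\vartheta}$ and
$$ D(s):=1-\sum_{d,m}\frac{\mu(d)\overline\chi(dm)}{(dm)^{1-s}}V\Big(\frac dX\Big)V\Big(\frac{dm}{2XY}\Big)=\sum_{X<n\leq4XY}c_nn^{s-1}. $$
The terms with $n\leq X$ vanish by M\"obius inversion. Since $d\leq2X$, we may apply~\eqref{eq:trunc} to each sum over $m$. For $0<\Re\,s<1$ and $|\Im\,s|\leq q^{\vartheta/2}$ this gives
\begin{equation}\label{eq:D}
D(s)=1-L(1-s,\overline\chi)\sum_d\frac{\mu(d)\overline\chi(d)}{d^{1-s}}V\Big(\frac dX\Big)+O(q^{-2}).
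\end{equation}
By the functional equation, $D(\rho)=1+O(q^{-2})$ for the zeros in this region. The remaining zeros are negligible, since $D(\rho)\ll q^{O(B)}$. Thus
\begin{equation}\label{eq:back}
\sum_n\frac{c_n}{n^{1/2}}Z_\chi(\log n)=\sum_\rho\mathcal L_\eta(\rho-\tfrac12)D(\rho)=Z_\chi(0)+O(q^{-1}).
\end{equation}

The Borel--Carath\'eodory and three circles theorems show, in the usual way, that $\log L(s,\overline\chi)=o(\log q)$ for $\Re\,s\geq\frac12+2\vartheta$ and $|\Im\,s|\leq2q^{\vartheta/4}$. Write the sum over $d$ in~\eqref{eq:D}, and the sum~\eqref{eq:trunc} that approximates $L(1-s,\overline\chi)$, as Mellin integrals in a variable $w$. Move the part $|\Im\,w|\leq q^{\vartheta/4}$ of each contour to $\Re\,w=2\vartheta$. The rest is negligible by the decay of the Mellin transform of $V$. We find that
$$ D(\tfrac12+i\xi)\ll(XY)^{2\vartheta}q^\vartheta\ll q^{O(B\vartheta)}\qquad(|\xi|\leq q^{\frac\vartheta4}). $$

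Let $\omega\colon\R\to[0,1]$ be smooth, with $\omega^{(j)}\ll_j1$, supported in $[U,U+2\log q]$ and equal to $1$ on $[\log X,\log(4XY)]$. Put $g:=\omega Z_\chi$ and $\widehat g(\xi):=\int g(v)\e^{-i\xi v}\d v$. The left hand side of~\eqref{eq:back} equals
$$ \frac1{2\pi}\int_\R\widehat g(\xi)D(\tfrac12+i\xi)\,\d\xi. $$
As $\widehat g(\xi)\ll_jq^{O(B)}|\xi|^{-j}$ for every $j$, the range $|\xi|>q^{\vartheta/4}$ contributes $O(q^{-1})$. By~\eqref{eq:Z0}, Cauchy--Schwarz and Plancherel, we deduce that $\int|g|^2\gg q^{-O(B\vartheta)}$. The lemma follows from~\eqref{eq:explicit} once $\vartheta$ is small enough.
\end{proof}

\section{Proof of Theorems~\ref{th:sharp} and~\ref{th:main}: iteration and averaging}\label{sec:proofs}

Let $t\neq0$ have mean zero. For $v\in\R$ define $F(v)\colon G\to\C$ by
$$ F(v)(a):=\frac{\psi_\eta(\e^v;t_a)}{(\phi(q)\lambda_{1,2}(t))^{1/2}}=\frac1{(\phi(q)\lambda_{1,2}(t))^{1/2}}\sum_{\chi\neq\chi_0}\widehat t(\chi)\overline\chi(a)\psi_\eta(\e^v;\chi). $$
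This function has mean zero, and by Parseval's identity
\begin{equation}\label{eq:parseval}
\|F(v)\|^2=\sum_{\chi\neq\chi_0}\frac{|\widehat t(\chi)|^2}{\lambda_{1,2}(t)}|\psi_\eta(\e^v;\chi)|^2.
\end{equation}
The weights here sum to $1$, so the bounds~\eqref{eq:deriv} hold for $\|F^{(j)}(v)\|$. With $S:=q^{1/3-\eps}$, the condition $\e^v\in\cX(t,\eps)$ means that $\|F(v)\|_{[S]}\geq q^{-3\eps}$.

The heart of the paper is the following inequality.

\begin{proposition}\label{prop:key}
Fix $0<\eps\leq\frac1{10}$ and $B\geq3$. Let $q$ be large and $3\log q\leq u\leq B\log q$. Let $\cM$ and $\cT$ be the maxima of $\|F(v)\|$ and of $\|F(v)\|_{[S]}$ for $u-2\log q\leq v\leq u$. Then
$$ \|F(u)\|\leq q^{-\frac\eps3}\cM+q^\eps\cT+q^{-1}. $$
Under GRH this holds for all $u\geq3\log q$.
\end{proposition}

\begin{proof}
Let $\delta>0$ be small in terms of $\eps$. We write $P\lesssim P'$ for $P\ll q^{C\delta}P'$, where $C$ depends only on $\eps$ and the implied constant depends on $\eps,\delta,B$. Put
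$$ M:=q^{\frac23},\qquad R:=q^\eps,\qquad Y:=q^{1+\delta},\qquad T_nF(v):=n^{-\frac12}\tau_nF(v-\log n). $$
Then $T_mT_n=T_{mn}$. By Lemma~\ref{lem:cheb}, for $u-\log(RM)\leq v\leq u$,
\begin{equation}\label{eq:cheb}
\sum_{m\leq M}T_mF(v)=-F^\sharp(v)+O(q^{-4}),\qquad F^\sharp(v):=\sum_{m>M}V\Big(\frac mY\Big)T_mF(v).
\end{equation}
Here and below, error terms between functions on $G$ are measured in the norm $\|\cdot\|$.

\emph{Step 1: discretization.} Let $\Delta:=q^{-\delta}$, and let $\mathcal W$ be the set of points of $u+\Delta\Z$ in $[u-2\log q,u]$. Thus $|\mathcal W|\lesssim1$. On each interval $(w-\Delta,w]$ we interpolate $F$ by a polynomial at the $J$ nodes $w,w-\Delta,\dots,w-(J-1)\Delta$. If $J$ is large in terms of $B$ and $\delta$, then~\eqref{eq:deriv} gives
\begin{equation}\label{eq:interp}
F(v)=\sum_{w\in\mathcal W}p_w(v)F(w)+O(q^{-4})\qquad(u-2\log q+1\leq v\leq u).
\end{equation}
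Each $p_w$ is real, has total variation $O(1)$, and is supported in $|v-w|\leq J\Delta\leq\log2$. All the values of $F$ used below lie in this range, because $2YRM\leq2q^{1.9}$.

For $w\in\mathcal W$, choose $\cA_w$ with $|\cA_w|\leq S$ such that $F(w)$ has norm at most $\cT$ outside $\cA_w$. Put $f_w:=\one_{\cA_w}|F(w)|$.

\emph{Step 2: the large integers.} By~\eqref{eq:interp},
$$ F^\sharp(v)=\sum_{w\in\mathcal W}\sum_mg_w(m)\tau_mF(w)+O(q^{-3}),\qquad g_w(y):=\frac{\one_{y>M}}{y^{1/2}}V\Big(\frac yY\Big)p_w(v-\log y). $$
Put $N:=\e^{v-w}$. The function $g_w$ vanishes unless $N\geq M/2$. It is supported in $[N/2,2N]$, and has total variation $O(N^{-1/2})$. Since $SM^{-1/2}=q^{-\eps}$, Lemma~\ref{lem:op}(2) shows that for every $\cA$ with $|\cA|\leq S$,
\begin{equation}\label{eq:far}
\|\one_\cA F^\sharp(v)\|\lesssim q^{-\eps}\cM+\cT+q^{-3}.
\end{equation}

\emph{Step 3: the small integers.} Let $w\in\mathcal W$ with $w\geq u-\log M$. Applying $\sum_{d\leq R}\mu(d)T_d$ to~\eqref{eq:cheb}, we obtain
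$$ F(w)=-\sum_{R<n\leq RM}c(n)T_nF(w)-\sum_{d\leq R}\mu(d)T_dF^\sharp(w)+O(q^{-3}), $$
where $|c(n)|$ is at most the number of divisors of $n$. We restrict this identity to $\cA_w$. By~\eqref{eq:far}, applied to the sets $d^{-1}\cA_w$, the sum over $d$ has norm
$$ \lesssim\mathcal R:=q^{-\frac\eps2}\cM+q^{\frac\eps2}\cT+q^{-2}. $$
In the sum over $n$ we insert~\eqref{eq:interp} and take absolute values. This produces the operators
$$ Q_s:=\e^{-\frac s2}\sum_{n\leq2\e^s}\tau_n\qquad(R/2\leq\e^s\leq2RM), $$
applied to $|F(w-s)|$. Since $RM=q/S$, Lemma~\ref{lem:op}(1) shows that $\one_\cA Q_s$ has operator norm $\lesssim1$ whenever $|\cA|\leq S$. We may therefore replace $|F(w-s)|$ by $f_{w-s}$, at a cost $\lesssim\cT$. We arrive at the pointwise inequality
\begin{equation}\label{eq:rec}
f_w\leq q^\delta\sum_{\substack{w'\in\mathcal W\\ R/2\leq\e^{w-w'}\leq2RM}}\one_{\cA_w}Q_{w-w'}f_{w'}+e_w,\qquad e_w\geq0,\quad\|e_w\|\lesssim\mathcal R.
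\end{equation}

\emph{Step 4: iteration.} Start from~\eqref{eq:rec} with $w=u$. Substitute~\eqref{eq:rec} for each $f_{w'}$ with $w'\geq u-\log M$, and repeat as long as such terms remain. This is legitimate because all the operators have non-negative entries. Each substitution lowers $w'$ by at least $\log(R/2)$, so the process ends after $O_\eps(1)$ rounds and produces $\lesssim1$ terms.

A term that ends with some $e_w$ has norm $\lesssim\mathcal R$. In any other term we drop the intermediate indicator functions, and bound it by $q^{k\delta}$ times
$$ \one_{\cA_u}Q_{s_1}\cdots Q_{s_k}f_{w'},\qquad\text{where } M<N:=\e^{s_1+\dots+s_k}\leq2RM^2. $$
The product $Q_{s_1}\cdots Q_{s_k}$ is entrywise at most $N^{-1/2}\sum_{n\leq2^kN}d_k(n)\tau_n$, with $d_k$ the $k$-fold divisor function. Its entries are therefore $\lesssim N^{-1/2}(1+N/q)$. Both $\cA_u$ and the support of $f_{w'}$ have at most $S$ elements, so this term has norm
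$$ \lesssim S\Big(M^{-\frac12}+\frac{R^{1/2}M}q\Big)\cM\ll q^{-\frac\eps2}\cM. $$
We conclude that $\|F(u)\|\leq\|f_u\|+\cT\lesssim\mathcal R$. The proposition follows on taking $\delta$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(1) Let $B:=10A/\eps$, and let $\vartheta$ be given by Lemma~\ref{lem:lower}. We use the zero density estimate~\cite[Theorem 12.1]{Mo}
$$ \sum_{\chi\bmod q}N(\sigma,T,\chi)\ll(qT)^{\frac{3(1-\sigma)}{2-\sigma}}(\log qT)^9\qquad(\tfrac12\leq\sigma\leq\tfrac45,\ T\geq2). $$
Taking $\sigma=\frac12+\vartheta$ and $T=q^{\vartheta/2}$, we see that only $O(q^{1-\vartheta/2})$ characters fail the hypotheses of Lemma~\ref{lem:lower}. Put $\delta:=\vartheta/4$. By Cauchy--Schwarz, the total weight of these characters in~\eqref{eq:parseval} is $\ll(q^{1-\vartheta/2}q^{\delta-1})^{1/2}=o(1)$. Hence
\begin{equation}\label{eq:L2}
\int_U^{U+2\log q}\|F(v)\|^2\,\d v\geq\tfrac12q^{-\eps}\qquad(\log q\leq U\leq B\log q).
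\end{equation}

Suppose that $\|F(v)\|_{[S]}<q^{-3\eps}$ throughout $[A\log q,B\log q]$. Let $\cM_k$ be the maximum of $\|F\|$ on $[(A+2k)\log q,(A+2k+2)\log q]$. As long as $A+2k+4\leq B$, Proposition~\ref{prop:key} gives
$$ \cM_{k+1}\leq q^{-\frac\eps3}(\cM_k+\cM_{k+1})+2q^{-2\eps},\qquad\text{whence}\qquad\cM_{k+1}\leq q^{-\frac\eps4}\cM_k+3q^{-2\eps}. $$
By~\eqref{eq:deriv} we have $\cM_0\leq q^A$. Take $k=\lceil4A/\eps\rceil+8$, which satisfies $A+2k+2\leq B$. Then $\cM_k\leq5q^{-2\eps}$, contradicting~\eqref{eq:L2}.

(2) Under GRH we have $\cM\ll\log q$. Proposition~\ref{prop:key} then shows that, for $u\geq3\log q$,
\begin{equation}\label{eq:impl}
\|F(u)\|\geq q^{-\frac\eps5}\quad\Longrightarrow\quad\|F(v)\|_{[S]}\geq q^{-2\eps}\text{ for some }v\in[u-2\log q,u].
\end{equation}
Lemma~\ref{lem:lower} now applies to every character in~\eqref{eq:parseval} with non-zero weight. We use it with $\eps/3$ in place of $\eps$ and with $U=\log X+2\log q$. It provides $u\in[U,U+2\log q]$ with $\|F(u)\|\geq q^{-\eps/5}$, and the first assertion follows.

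By~\eqref{eq:meansq}, the mean value of $\|F(u)\|^2$ is $\gg1$. Since $\|F(u)\|\ll\log q$, the set of $u$ with $\|F(u)\|\geq q^{-\eps/5}$ has lower density $\gg(\log q)^{-2}$. By~\eqref{eq:deriv}, the function $\|F(v)\|_{[S]}$ is Lipschitz with constant $O(\log q)$. Hence, by~\eqref{eq:impl}, for each such $u\geq3\log q$ the set of $v\in[u-3\log q,u]$ with $\e^v\in\cX(t,\eps)$ has measure $\gg q^{-2\eps}/\log q$. Integrating over $u$, we find that $\cX(t,\eps)$ has lower logarithmic density $\gg q^{-2\eps}(\log q)^{-4}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
Let $y_1\geq y_2\geq\cdots$ be the numbers $|\psi_\eta(x;t_a)|$. Put $y:=y_{\lfloor S\rfloor+1}$ and $\Sigma:=\phi(q)q^{-6\eps}\lambda_{1,2}(t)$. By~\eqref{eq:defX} we have $\sum_{j>S}y_j^2\geq\Sigma$. Hence $y^2\geq\Sigma/\phi(q)$, which is the first assertion. For the second,
$$ \sum_jy_j^\kappa\geq\max\big(Sy^\kappa,\ \Sigma y^{\kappa-2}\big)\geq S^{1-\frac\kappa2}\Sigma^{\frac\kappa2}.\qedhere $$
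\end{proof}

To pass to subfields, we use a random linear map as a hash function, in the sense of Carter and Wegman~\cite{CW}, together with the fourth moment method.

\begin{lemma}\label{lem:hash}
Let $\Gamma\simeq(\Z/\ell\Z)^r$ with $\ell$ prime, and let $N=\ell^k$. Let $\Phi\colon\Gamma\to\R$ have mean zero, and suppose that $\Phi^*(\chi):=\sum_\sigma\Phi(\sigma)\chi(\sigma)$ satisfies $|\Phi^*(\chi)|\leq B$ for every character $\chi$. Put $T:=\|\Phi\|_{[N]}$. Assume that, for some sufficiently large $Z$,
$$ 0<B\leq ZT,\qquad\ell\leq Z,\qquad Z^4\leq N\leq|\Gamma|/Z. $$
Then for all but a proportion $O(1/Z)$ of the subgroups of index $N$, there are at least $NZ^{-10}$ cosets $C$ with $|\sum_{\sigma\in C}\Phi(\sigma)|\geq Z^{-2}TN^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\Phi_1$ be obtained from $\Phi$ by replacing with $0$ its $N$ values of largest modulus, and put $f:=\Phi_1^*$. By Parseval's identity $\|\Phi\|\leq B$. Thus
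$$ \|\Phi_1\|=T\leq B,\qquad\max|\Phi_1|\leq BN^{-\frac12},\qquad\max|f|\leq2BN^{\frac12}. $$
Choose characters $\chi_1,\dots,\chi_k$ independently and uniformly, and write $\chi^v:=\prod_i\chi_i^{v_i}$ for $v\in\F_\ell^k$. Linearly independent vectors $v$ give independent uniform characters. With probability $1-O(N/|\Gamma|)$ the common kernel of the $\chi_i$ has index $N$, and conditionally on this it is uniform among such subgroups.

For $y\in\F_\ell^k$ put
$$ P(y):=\frac1N\sum_{v\neq0}\Phi^*(\chi^v)\e^{-2\pi i\,v\cdot y/\ell},\qquad P_1(y):=\frac1N\sum_{v\neq0}f(\chi^v)\e^{-2\pi i\,v\cdot y/\ell}. $$
Both are real. The $P(y)$ are the sums of $\Phi$ over the cosets, and $\|P\|\leq B$.

The inner product $\sum_yP(y)P_1(y)=N^{-1}\sum_{v\neq0}(\Phi^*\overline f)(\chi^v)$ has expectation $(1-1/N)T^2$. Terms on distinct lines of $\F_\ell^k$ are independent, so its variance is $\ll\ell B^2T^2/N\leq T^4/Z$. With probability $1-O(1/Z)$ we therefore have
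\begin{equation}\label{eq:inner}
\sum_yP(y)P_1(y)\geq\tfrac12T^2.
\end{equation}

Next,
$$ \sum_yP_1(y)^4=\frac1{N^3}\sum_{\substack{v_1+v_2=v_3+v_4\\ v_i\neq0}}f(\chi^{v_1})f(\chi^{v_2})\overline{f(\chi^{v_3})f(\chi^{v_4})}. $$
We sort the quadruples by the dimension of their span.
\begin{itemize}
\item There are at most $N^3$ of dimension $3$. Each has expectation $\sum_\sigma\Phi_1(\sigma)^4\leq B^2T^2/N$.
\item There are $O(N^2\ell^2)$ of dimension $2$. No three of the $v_i$ are then proportional, so they split into two linearly independent pairs. By Cauchy--Schwarz, the expectation has modulus at most $T^4$.
\item There are at most $N\ell^2$ of dimension $1$. The expectation has modulus at most $T^2\max|f|^2\leq4B^2NT^2$.
\end{itemize}
The expectation of $\sum_yP_1(y)^4$ is thus $\ll\ell^2B^2T^2/N\leq Z^4T^4/N$. With probability $1-O(1/Z)$ we have
\begin{equation}\label{eq:fourth}
\sum_yP_1(y)^4\leq Z^5T^4/N.
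\end{equation}

Assume~\eqref{eq:inner} and~\eqref{eq:fourth}, and let $\mathcal Y$ be the set of $y$ with $|P(y)|\geq Z^{-2}TN^{-1/2}$. H\"older's inequality, applied outside $\mathcal Y$ and on $\mathcal Y$, gives
$$ \tfrac12T^2\leq Z^{-\frac34}T^2+Z^{\frac94}T^2\big(|\mathcal Y|/N\big)^{\frac14}. $$
For large $Z$ this forces $|\mathcal Y|\geq NZ^{-10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
The upper bounds follow from~\eqref{eq:deriv}, \eqref{eq:parseval} and H\"older's inequality. Put $\delta:=\eps/40$, $\Gamma:=\Gal(K/\Q)$ and $t:=\one_e-1/|\Gamma|$. For $x\in\cX(t,\delta)$ define
$$ \Phi(\sigma):=\psi_\eta\big(x;\one_\sigma-1/|\Gamma|\big)\qquad(\sigma\in\Gamma). $$
For $\chi$ non-trivial we have $\Phi^*(\chi)=\psi_\eta(x;\chi)\ll\log q$. The preimage in $G$ of $N$ elements of $\Gamma$ has size $N\phi(q)/\ell^r\leq q^{1/3-c/2}\leq q^{1/3-\delta}$. Hence~\eqref{eq:defX} gives $\|\Phi\|_{[N]}\geq\frac12q^{-3\delta}$, and Lemma~\ref{lem:hash} applies with $Z=q^{4\delta}$.

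The sums of $\Phi$ over the cosets of $\Gal(K/L)$ are the numbers $\psi_\eta(x;\one_\sigma-1/N)$ for $\sigma\in\Gal(L/\Q)$. So, for all but a proportion $O(q^{-4\delta})$ of the subfields $L$ of degree $N$, at least $Nq^{-40\delta}$ of these numbers have modulus at least $N^{-1/2}q^{-12\delta}$. We call such a field $L$ good for $x$. Part (1) now follows from Theorem~\ref{th:main}(2).

The limit in (2) exists, since by~\eqref{eq:explicit} each $\psi_\eta(\e^u;\chi)$ is a uniformly almost periodic function plus $o(1)$. For each $U$, Markov's inequality shows that all but a proportion $O(q^{-4\delta})$ of the fields $L$ are good on at least half of $\cX(t,\delta)\cap[1,\e^U]$, in logarithmic measure. There are finitely many fields, so the exceptional set is the same along some sequence $U\to\infty$. For $L$ outside this set, Theorem~\ref{th:main}(2) shows that the limit is at least
$$ \tfrac12q^{-3\delta}q^{-40\delta}\big(N^{-\frac12}q^{-12\delta}\big)^\kappa\geq N^{-\frac\kappa2}q^{-3\eps}.\qedhere $$
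\end{proof}

\section{Application to specific extensions and class functions: proofs}\label{sec:proofsexamples}

We first remove the weight. By partial summation,
\begin{equation}\label{eq:partial}
\psi_\eta(x;t)\ll x^{-\frac32}\int_{x/\e}^{\e x}\Big|\sum_{n\leq y}\Lambda(n)t(n)\Big|\,\d y.
\end{equation}

\begin{lemma}\label{lem:unsmooth}
Let $L\subset\Q(\zeta_q)$ have degree $N$, let $x\geq10$, and suppose that $NM_1(x;L)$ is sufficiently large. Then there exist $D\subset\Gal(L/\Q)$ and $y\in[x/\e,\e x]$ such that
$$ |\pi(y;t_D)|\gg NM_1(x;L)\,y^{\frac12}/\log x. $$
\end{lemma}

\begin{proof}
The numbers $\psi_\eta(x;\one_\sigma-1/N)$ are real and sum to zero. Let $D$ be the set of $\sigma$ for which they are positive. Then $\psi_\eta(x;t_D)=\frac12NM_1(x;L)$. Since $|t_D|\leq1$, proper prime powers contribute $O(1)$ to $\psi_\eta(x;t_D)$. By partial summation, the primes contribute $\ll x^{-1/2}(\log x)\max|\pi(y;t_D)|$, the maximum being over $y\in[x/\e,\e x]$.
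\end{proof}

\subsection{Cyclotomic extensions and additive characters}

\begin{proof}[Proof of Proposition~\ref{prop:AP}]
Take $t=\one_{1\bmod q}-1/\phi(q)$. Then $\widehat t(\chi)=1/\phi(q)$ for all $\chi\neq\chi_0$. Thus $\lambda_{1,2}(t)\sim1/\phi(q)$ and $\lambda_{1,4}(t)/\lambda_{1,2}(t)^2=1/(\phi(q)-1)$, so Theorem~\ref{th:main}(1) applies. The first assertion follows from Corollary~\ref{cor:moments} and~\eqref{eq:partial}. The same corollary gives $\phi(q)M_1(x;t)\gg q^{1/6-7\eps/2}$, and Lemma~\ref{lem:unsmooth} yields the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:additive}]
The function $t(n)=\e^{2\pi in/q}+1/(q-1)$ has mean zero on $G$, and $|\widehat t(\chi)|=q^{1/2}/(q-1)$ for $\chi\neq\chi_0$. Hence $\lambda_{1,2}(t)\sim1$ and Theorem~\ref{th:main}(1) applies. Corollary~\ref{cor:moments} gives $\sum_a|\psi_\eta(x;t_a)|\gg q^{2/3-7\eps/2}$. It remains to sum~\eqref{eq:partial} over $a$.
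\end{proof}

\subsection{Elementary abelian extensions}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Fouvry~\cite{Fo} proved that there are $\gg y/\log y$ primes $p\leq y$ for which $p-1$ has a prime factor $\ell\geq y^{0.668}$. By the upper bound sieve, for fixed $0<\theta\leq\frac14$ and large $y$, the number of these primes with $\ell>y^{1-\theta}$ is
$$ \ll\sum_{m\leq y^\theta}\frac y{\phi(m)(\log y)^2}\ll\frac{\theta y}{\log y}. $$
Fix $\theta$ small enough. By the pigeonhole principle, some prime $\ell\in[y^{0.668},y^{1-\theta}]$ divides $p_i-1$ for $r\gg y^\theta/\log y$ distinct primes $p_1,\dots,p_r\leq y$. Put $q:=p_1\cdots p_r$, and let $K$ be the compositum of the subfields of degree $\ell$ of the fields $\Q(\zeta_{p_i})$. Then $\ell^r\geq q^{0.668}$ and $\ell\leq q^{1/r}$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
Take $K$ as in Proposition~\ref{prop:exist} and $c=1/1000$. Let $N$ be the largest power of $\ell$ not exceeding $q^{c/2}$, so that $N\geq q^{1/4000}$ for large $q$. Apply Theorem~\ref{th:sharp}(1) with $X=\e q^A$, with $A+1$ in place of $A$, and with $\eps':=\eps/16000$ in place of $\eps$. We obtain a field $L$ of degree $N$ and $x\in[\e q^A,\e q^{A+4}]$ such that
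$$ NM_1(x;L)\geq N^{\frac12}q^{-3\eps'}\geq N^{\frac12-\frac{3\eps}4}. $$
Lemma~\ref{lem:unsmooth} completes the proof.
\end{proof}

\begin{thebibliography}{MMS}

\bibitem[BHU]{BHU} A. Bailleul, M. Hayani and T. Untrau, \emph{A Wasserstein metric approach to generalized Skewes' numbers. I. Prime number races}, arXiv:2603.20093.

\bibitem[BS]{BS} W. Banks and I. Shparlinski, \emph{Congruences with intervals and arbitrary sets}, Arch. Math. (Basel) \textbf{114} (2020), 527--539.

\bibitem[Be]{Be} J. Bella\"iche, \emph{Th\'eor\`eme de Chebotarev et complexit\'e de Littlewood}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 579--632.

\bibitem[BF]{BF} R. de la Bret\`eche and D. Fiorilli, \emph{Moments of moments of primes in arithmetic progressions}, arXiv:2010.05944.

\bibitem[BFJ]{BFJ} R. de la Bret\`eche, D. Fiorilli and F. Jouve, \emph{Moments in the Chebotarev density theorem: general class functions}, arXiv preprint, January 2023.

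\bibitem[CW]{CW} J. L. Carter and M. N. Wegman, \emph{Universal classes of hash functions}, J. Comput. System Sci. \textbf{18} (1979), 143--154.

\bibitem[FJ]{FJ} D. Fiorilli and F. Jouve, \emph{Distribution of Frobenius elements in families of Galois extensions}, hal-02464349.

\bibitem[Fo]{Fo} \'E. Fouvry, \emph{Th\'eor\`eme de Brun--Titchmarsh; application au th\'eor\`eme de Fermat}, Invent. Math. \textbf{79} (1985), 383--407.

\bibitem[FG]{FG} J. B. Friedlander and D. A. Goldston, \emph{Variance of distribution of primes in residue classes}, Quart. J. Math. Oxford (2) \textbf{47} (1996), 313--336.

\bibitem[Go]{Go} D. A. Goldston, \emph{On the pair correlation conjecture for zeros of the Riemann zeta-function}, J. Reine Angew. Math. \textbf{385} (1988), 24--40.

\bibitem[HS]{HS} A. J. Harper and K. Soundararajan, \emph{Lower bounds for the variance of sequences in arithmetic progressions: primes and divisor functions}, Q. J. Math. \textbf{68} (2017), 97--123.

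\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The differences between consecutive smooth numbers}, Acta Arith. \textbf{184} (2018), 267--285.

\bibitem[Ho]{Ho} C. Hooley, \emph{On the Barban--Davenport--Halberstam theorem. VII}, J. London Math. Soc. (2) \textbf{16} (1977), 1--8.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, Providence, RI, 2004.

\bibitem[Mo]{Mo} H. L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. \textbf{227}, Springer, 1971.

\bibitem[MMS]{MMS} M. R. Murty, V. K. Murty and N. Saradha, \emph{Modular forms and the Chebotarev density theorem}, Amer. J. Math. \textbf{110} (1988), 253--281.

\bibitem[Ra]{Ra} M. Radziwi\l\l, \emph{Limitations to mollifying $\zeta(s)$}, arXiv:1207.6583.

\bibitem[RS]{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}, Experiment. Math. \textbf{3} (1994), 173--197.

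\end{thebibliography}
\end{document}
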